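\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\I}{\mathrm{i}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\un}{\mathfrak{u}(n)}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}

\title{A short proof of Xu's formula for the Stokes matrices\\ at a caterpillar point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu parameterized the Hermitian solutions of the isomonodromy equation of an $n\times n$ system of Poincar\'e rank $1$ by their boundary values at a caterpillar point, and computed the Stokes matrices from these boundary values. We give a short proof of both results, for every $n$ and every Hermitian boundary value. The boundary value comes from the Picard--Lindel\"of theorem along one ray. The monodromy is factorized by an integration by parts on the positive real axis, and the factors are evaluated by one Mellin transform. The argument also gives a closed formula for all entries of the Stokes matrices, which remains valid when eigenvalues collide.
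\end{abstract}

\section{Introduction and main results}

Linear systems with one simple pole and one second order pole occur in the theory of Frobenius manifolds \cite{Dubrovin}, of Poisson Lie groups \cite{Boalch} and of Painlev\'e transcendents. In rank at least three, their Stokes matrices are in general not known in closed form as functions of the coefficients. Xu \cite{Xu} found that they become finite sums of gamma quotients when the system is labelled by the asymptotics of its isomonodromy deformation. In rank three this recovers Jimbo's formula for Painlev\'e VI \cite{Jimbo,WXX}. In general it underlies applications to crystals, Poisson linearization and WKB analysis \cite{Xu,ANXZ}. The purpose of this paper is to prove Xu's theorem by elementary means.

\subsection{Boundary values and the formula for the Stokes matrices}

Let $U_{\rm id}$ be the set of real matrices $u={\rm diag}(u_1,\dots,u_n)$ with $u_1<\dots<u_n$, and let $E_k$ be the $k$-th diagonal matrix unit. We study the linear system
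\begin{equation}\label{lin}
\frac{dF}{dz}=\Big(\I u-\frac{1}{2\pi\I}\frac{\Phi(u)}{z}\Big)F,
\end{equation}
where $\Phi\colon U_{\rm id}\to\Herm(n)$ solves the isomonodromy equation
\begin{equation}\label{iso}
\frac{\partial\Phi}{\partial u_k}=\frac{1}{2\pi\I}\big[\Phi,\ad_u^{-1}\ad_{E_k}\Phi\big],\qquad k=1,\dots,n.
\end{equation}
Here $\ad_u$ is inverted on off-diagonal matrices. The Stokes matrices $S_\pm$ of \eqref{lin}, defined in Section \ref{sec:data} with the conventions of \cite{Xu}, do not depend on $u$.

For a matrix $A$, write $A^{(k)}$ for its upper left $k\times k$ block. Write $\delta_kA$ for the matrix obtained by keeping this block and the diagonal, and setting all other entries to zero. Put $\Ad(g)A=gAg^{-1}$ and
\[
z_1=u_2-u_1,\qquad z_k=\frac{u_{k+1}-u_k}{u_k-u_{k-1}}\quad(2\le k\le n-1).
\]
The next two statements are Theorems 1.1 and 1.2 of \cite{Xu}. The second is the main theorem, and the first defines the parameter in which it is stated.

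\begin{thm}\label{thm:bv}
Every Hermitian solution $\Phi$ of \eqref{iso} on $U_{\rm id}$ determines a unique $\Phi_0\in\Herm(n)$, its boundary value, with
\begin{equation}\label{asy}
\Phi(u)=\Ad\Big(z_1^{\frac{\delta_1\Phi_0}{2\pi\I}}z_2^{\frac{\delta_2\Phi_0}{2\pi\I}}\cdots z_{n-1}^{\frac{\delta_{n-1}\Phi_0}{2\pi\I}}\Big)\Phi_0+\cO\Big(\sum_{k=2}^{n-1}z_k^{-1}\Big)
\end{equation}
as $z_2,\dots,z_{n-1}\to+\infty$. The remainder is uniform in $z_1$. Conversely, each $\Phi_0\in\Herm(n)$ is the boundary value of exactly one solution $\Phi(u;\Phi_0)$, and this solution is real analytic.
\end{thm}

Let $\lambda^{(k)}_1,\dots,\lambda^{(k)}_k$ be the eigenvalues of $\Phi_0^{(k)}$, and let $\Delta^I_J$ denote the minor with rows $I$ and columns $J$.

\begin{thm}\label{thm:main}
Let $A=\Phi_0\in\Herm(n)$ and $\Phi(u)=\Phi(u;\Phi_0)$. For $1\le k\le n-1$, the Stokes matrices of \eqref{lin} satisfy
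\begin{align*}
(S_+)_{k,k+1}={}&2\pi\I\,e^{\frac{A_{kk}+A_{k+1,k+1}}4}\sum_{i=1}^k
\Delta^{1,\dots,k-1,k}_{1,\dots,k-1,k+1}\Big(\frac{A-\lambda^{(k)}_i}{2\pi\I}\Big)\\
&\times\frac{\prod_{l\ne i}\Gamma\big(1+\frac{\lambda^{(k)}_l-\lambda^{(k)}_i}{2\pi\I}\big)\,\Gamma\big(\frac{\lambda^{(k)}_l-\lambda^{(k)}_i}{2\pi\I}\big)}
{\prod_{l=1}^{k+1}\Gamma\big(1+\frac{\lambda^{(k+1)}_l-\lambda^{(k)}_i}{2\pi\I}\big)\prod_{l=1}^{k-1}\Gamma\big(1+\frac{\lambda^{(k-1)}_l-\lambda^{(k)}_i}{2\pi\I}\big)},\\[6pt]
(S_-)_{k+1,k}={}&-2\pi\I\,e^{\frac{A_{kk}+A_{k+1,k+1}}4}\sum_{i=1}^k
\Delta^{1,\dots,k-1,k+1}_{1,\dots,k-1,k}\Big(\frac{\lambda^{(k)}_i-A}{2\pi\I}\Big)\\
&\times\frac{\prod_{l\ne i}\Gamma\big(1-\frac{\lambda^{(k)}_l-\lambda^{(k)}_i}{2\pi\I}\big)\,\Gamma\big(-\frac{\lambda^{(k)}_l-\lambda^{(k)}_i}{2\pi\I}\big)}
{\prod_{l=1}^{k+1}\Gamma\big(1-\frac{\lambda^{(k+1)}_l-\lambda^{(k)}_i}{2\pi\I}\big)\prod_{l=1}^{k-1}\Gamma\big(1-\frac{\lambda^{(k-1)}_l-\lambda^{(k)}_i}{2\pi\I}\big)}.
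\end{align*}
The right hand sides extend continuously to the case where $A^{(k)}$ has a repeated eigenvalue, and are understood in that sense. These entries, as functions of $\Phi_0$, determine the remaining ones by an explicit rule.
\end{thm}

The rule is given in Section \ref{sec:other}. It comes with a closed formula for every entry. For real $x$, put $\gamma_0=1$ and
\[
\gamma_k(x)=\prod_{l=1}^k\Gamma\Big(1+\frac{x-\lambda^{(k)}_l}{2\pi\I}\Big),\qquad
w_k(x)=\frac{\gamma_k(x)^2}{\gamma_{k-1}(x)\gamma_{k+1}(x)},\qquad
\theta(x)=\frac{x}{1-e^{-x}},
\]
with $\theta(0)=1$. These functions have no real zeros or poles. Let $P^{(k)}_x$ be the orthogonal projection onto $\ker(A^{(k)}-x)\subset\mathbb C^k\subset\mathbb C^n$.

\begin{thm}\label{thm:all}
For every $A=\Phi_0\in\Herm(n)$, the matrix $S_-=S_+^\dagger$ is lower triangular with diagonal entries $e^{A_{kk}/2}$, and for $1\le j\le k\le n-1$,
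\begin{equation}\label{all}
(S_-)_{k+1,j}=e^{\frac{A_{jj}+A_{k+1,k+1}}4}\sum_{x_j,\dots,x_k}\ \prod_{l=j}^kw_l(x_l)\prod_{l=j+1}^k\theta(x_l-x_{l-1})\cdot\big(AP^{(k)}_{x_k}\cdots P^{(j)}_{x_j}\big)_{k+1,j}.
\end{equation}
Here $x_l$ runs over the distinct eigenvalues of $A^{(l)}$.
\end{thm}

\subsection{Earlier work and the method of proof}

We keep the plan of \cite{Xu}, which in turn follows that of Jimbo \cite{Jimbo}: find the boundary value, factorize the monodromy, and evaluate the factors. The statement of the factorization (Proposition \ref{pro:fact}) and the concluding use of the Gauss decomposition are also Xu's. The simplification is in the proofs of the three analytic steps.

\begin{itemize}
\item \emph{Boundary values.} In \cite{Xu} the $z_k$ go to infinity one at a time, through a chain of auxiliary nonlinear systems. Existence of $\Phi(u;\Phi_0)$ is then deduced from the global results of Boalch \cite{Boalch} and Alekseev--Meinrenken \cite{AM}. We compare \eqref{iso} with the Gelfand--Tsetlin flows \cite{GS} along one ray, which gives existence and uniqueness together. This is the wave operator argument of scattering theory \cite{RS}.

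\item \emph{Factorization.} In \cite{Xu} this rests on Borel--Laplace estimates uniform in $u$ and on a connection problem in two variables at each step of the chain. We stay on $z>0$, where the evolution is unitary, and cut this half line according to the scales of $u$. The one estimate needed is the integration by parts known from adiabatic and rotating-wave approximations, see \cite{BFGY}.

\item \emph{Evaluation.} The monodromy of each factor is classical \cite{Balser,OTY,DM}. In \cite{Xu,LX} it is found by diagonalizing a block of the residue, solving the system by the functions ${}_kF_k$ and inserting their asymptotic expansions. We compute the Mellin transform of one scalar function and evaluate it at two matrices. Turning a hypergeometric equation into a first order recurrence is an old device, and so is relating a Stokes jump to a formal coefficient by Cauchy's theorem. Used in this way, they need no eigenvectors and no genericity assumption.
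\end{itemize}

Beyond textbook analysis, we quote only the integrability and the isomonodromy property of \eqref{iso}, stated in Proposition \ref{pro:JMU}. No result of \cite{Xu} is used. In particular, the Poisson brackets through which \cite{Xu} determines the remaining entries are not needed.

Tang and Xu \cite{TX} treat generic complex solutions by means of convergent series built one variable at a time. Our estimates use unitarity, and we make no claim about that extension. Liu \cite{Liu} recovers the sub-diagonal entries, up to a normalization factor, from spectral networks and a difference equation in the exponents. For third order poles, Xu \cite{Xu2} uses integration by parts to find boundary values and a chain of reference solutions to factorize the Stokes matrices. He also notes that the boundary problem there can be solved directly.

\medskip
Section \ref{sec:data} sets up the monodromy data. Section \ref{sec:proof} proves the three theorems.

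\section{Canonical solutions and monodromy data}\label{sec:data}

This section contains standard material, see \cite{BJL,Boalch}. We include the short proofs because we also need repeated eigenvalues of $u$. Section \ref{sec:can} constructs the canonical solutions, and Section \ref{sec:SC} defines the matrices that relate them.

\subsection{Canonical solutions}\label{sec:can}

Let $u$ be real diagonal, let $A$ be Hermitian, and put $B=A/2\pi\I\in\un$. Consider
\begin{equation}\label{sys}
F'=(\I u-B/z)F
\end{equation}
on the universal cover of $\mathbb C^\times$. Let $\delta_uB$ consist of the entries $B_{ij}$ with $u_i=u_j$, and set $\Lambda(z)=e^{\I uz}z^{-\delta_uB}$. We use the Hilbert--Schmidt norm. For skew-Hermitian $X$, the matrix $z^X$ is unitary when $z>0$ and is bounded when $\arg z$ is bounded.

\begin{lem}\label{lem:can}
There are unique fundamental solutions $F_\pm$ of \eqref{sys} with $F_\pm\Lambda^{-1}=1+\cO(1/z)$ as $z\to\infty$, in closed subsectors of $-\pi<\arg z<\pi$ for $F_+$ and of $-2\pi<\arg z<0$ for $F_-$.
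\end{lem}

\begin{proof}
Choose $Q$ with $[\I u,Q]=B-\delta_uB$. The gauge transformation $1+Q/z$ changes the coefficient of \eqref{sys} into $\I u-\delta_uB/z+R(z)$ with $R=\cO(z^{-2})$. So $F_+=(1+Q/z)H\Lambda$ is a solution if
\[
H(z)=1-\int_z^{z+\infty}\Ad\big(\Lambda(z)\Lambda(\zeta)^{-1}\big)\big(R(\zeta)H(\zeta)\big)\,d\zeta .
\]
The path is horizontal, so the operator $\Ad(\cdots)$ is uniformly bounded. For $|\arg z|\le\pi-\varepsilon$, the integral of $|\zeta|^{-2}$ along the path is $\cO(1/|z|)$. On a translate of this sector far to the right, the contraction principle therefore gives a holomorphic solution $H=1+\cO(1/z)$. For $F_-$, integrate to the left. Finally, $\Lambda^{\pm1}$ are bounded on the rays $\arg z=0,-\pi$. Hence $F_+$ and $F_-$ are determined by their asymptotics on the respective ray, and do not depend on $\varepsilon$.
\end{proof}

The eigenvalues of $B$ are imaginary, so the regular singular point $0$ is nonresonant. Thus there is a unique solution $F_0=(1+\cO(z))z^{-B}$ whose first factor is holomorphic at $0$.

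\subsection{Stokes and connection matrices}\label{sec:SC}

The \emph{connection matrix} $C=C(u,B)$ is defined by $F_0=F_+C$. For $z>0$ the coefficient of \eqref{sys} is skew-Hermitian, so $F^\dagger F$ is constant for every solution. Hence $F_0$ and $F_+$ are unitary there, and $C$ is unitary. By uniqueness of $F_0$ and $F_+$,
\begin{equation}\label{equiv}
C(u,gBg^{-1})=g\,C(u,B)\,g^{-1}\qquad\text{for unitary $g$ commuting with $u$.}
\end{equation}

For $u_1\le\dots\le u_n$, the \emph{Stokes matrices} are defined by
\begin{equation}\label{stokes}
F_+(z)=F_-(z)\,e^{-\delta_uA/2}S_+,\qquad F_-(ze^{-2\pi\I})=F_+(z)\,S_-e^{\delta_uA/2}.
\end{equation}
By Lemma \ref{lem:can}, $\Ad(e^{\I uz})(e^{-\delta_uA/2}S_+)\to1$ along $\arg z=-\pi/2$, and $\Ad(e^{\I uz})(S_-e^{-\delta_uA/2})\to1$ along $\arg z=\pi/2$. So $S_+$ and $S_-$ are block upper and block lower triangular, both with block diagonal part $e^{\delta_uA/2}$. Computing $F_+(ze^{-2\pi\I})$ once from \eqref{stokes} and once from $F_0$ gives
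\begin{equation}\label{mono}
S_-S_+=Ce^AC^{-1}.
\end{equation}
The right hand side is Hermitian, so uniqueness of the Gauss decomposition gives $S_+=S_-^\dagger$.

\section{From boundary values to Stokes matrices}\label{sec:proof}

Sections \ref{sec:iso} and \ref{sec:bv} prove Theorem \ref{thm:bv}. Sections \ref{sec:av} and \ref{sec:fact} factorize the monodromy, and Section \ref{sec:model} evaluates the factors. Sections \ref{sec:main} and \ref{sec:other} deduce Theorems \ref{thm:main} and \ref{thm:all} by linear algebra. In Sections \ref{sec:iso}--\ref{sec:fact}, the implied constants depend only on $n$ and on a bound for the norm of the residue.

\subsection{Isomonodromy deformation and Gelfand--Tsetlin flows}\label{sec:iso}

We use the following classical fact, see \cite{JMU} and also \cite{BoalchG}.

\begin{pro}\label{pro:JMU}
The system \eqref{iso} is integrable in the sense of Frobenius. Along each of its solutions on $U_{\rm id}$, the Stokes matrices of \eqref{lin} are constant.
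\end{pro}

For $B=\Phi/2\pi\I$, equation \eqref{iso} reads $dB=[B,\Omega]$, where $\Omega_{ii}=0$ and $\Omega_{ij}=B_{ij}\,d\log|u_i-u_j|$. It preserves $\un$ and $\|B\|$, and $U_{\rm id}$ is convex. So every initial value in $\un$ extends to a unique real analytic solution on $U_{\rm id}$. Solutions are invariant under translation of $u$, and we view them as functions of $\tau=(\log z_1,\dots,\log z_{n-1})\in\mathbb R^{n-1}$.

Put $\epsilon(\tau)=\sum_{k=2}^{n-1}e^{-\tau_k}$. For $i<j$ we have $\log(u_j-u_i)=\tau_1+\dots+\tau_{j-1}+r_{ij}$, where
\[
r_{ij}=\log\Big(1+\sum_{l=i+1}^{j-1}e^{-\tau_l-\dots-\tau_{j-1}}\Big),\qquad
\Big|\frac{\partial r_{ij}}{\partial\tau_k}\Big|\le\min(1,e^{r_{ij}}-1)\le n\,\epsilon(\tau).
\]
Without the $r_{ij}$, the coefficient of $d\tau_k$ in $\Omega$ would be $B-\delta_kB$. Therefore
\begin{equation}\label{pert}
\frac{\partial B}{\partial\tau_k}=[\delta_kB,B]+R_k(\tau,B),
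\end{equation}
where $R_k$ is quadratic in $B$ with coefficients $\cO(\epsilon(\tau))$.

The unperturbed equation can be solved explicitly. Let $K_k=U(k)\times U(1)^{n-k}$, and define maps of $\un$ by
\[
\varphi_k^t(B)=\Ad(e^{t\delta_kB})B,\qquad\varphi^\tau=\varphi_1^{\tau_1}\circ\dots\circ\varphi_{n-1}^{\tau_{n-1}}.
\]

\begin{lem}\label{lem:GT}
The $\varphi_k^t$ are the flows of the vector fields $[\delta_kB,B]$, and they commute. With $g_0=1$ and $g_k=e^{\tau_1\delta_1B}\cdots e^{\tau_k\delta_kB}\in K_k$, we have
\begin{equation}\label{GT}
\delta_k(\varphi^\tau B)=\Ad(g_{k-1})\,\delta_kB,\qquad1\le k\le n.
\end{equation}
In particular $\varphi^\tau B=\Ad(g_{n-1})B$. For $p=1,2$, the derivative $D^p\varphi^\tau$ with respect to $B$ is $\cO((1+|\tau|)^p)$.
\end{lem}

\begin{proof}
The projection $\delta_k$ commutes with $\Ad(K_k)$, and $\delta_j\delta_k=\delta_j$ for $j\le k$. So $\varphi_k^t$ commutes with $\Ad(K_k)$ and leaves $\delta_jB$ unchanged for $j\le k$. The case $j=k$ shows that it is the stated flow. For $j\le k$ we also get
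\[
\varphi_j^s\varphi_k^tB=\Ad(e^{s\delta_jB})\varphi_k^tB=\varphi_k^t\varphi_j^sB.
\]
For the same reason $\varphi^\tau B=\Ad(g_{k-1})\,\varphi_k^{\tau_k}\cdots\varphi_{n-1}^{\tau_{n-1}}B$, and applying $\delta_k$ gives \eqref{GT}. The formula $D\exp_X(Y)=\int_0^1e^{sX}Ye^{(1-s)X}ds$ shows that the first two derivatives of $\exp$ are bounded on $\un$. This gives the last claim.
\end{proof}

\subsection{The proof of Theorem \ref{thm:bv}}\label{sec:bv}

By Lemma \ref{lem:GT}, the estimate \eqref{asy} says that $B(\tau)=\varphi^\tau B_0+\cO(\epsilon(\tau))$, where $B_0=\Phi_0/2\pi\I$. Given a solution $B$, put $Y(\tau)=\varphi^{-\tau}B(\tau)$. Since the flows commute, \eqref{pert} becomes
\begin{equation}\label{Y}
\frac{\partial Y}{\partial\tau_k}=D\varphi^{-\tau}\big|_{\varphi^\tau Y}\,R_k(\tau,\varphi^\tau Y).
\end{equation}
The right hand side and its derivative in $Y$ are $\cO((1+|\tau|)^3\epsilon(\tau))$.

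Restrict \eqref{Y} to the ray $\tau=t\one$, where $\one=(1,\dots,1)$ and $t\ge0$, and use the variable $x=e^{-t/2}$. We obtain an ordinary differential equation whose right hand side and local Lipschitz constant are $\cO(x(1+|\log x|)^3)$. It extends by zero to $x=0$, and its solutions have constant norm. By the Picard--Lindel\"of theorem on $[0,1]$, the values at $x=1$ and at $x=0$ determine each other, and either can be prescribed freely. Thus
\[
B\longmapsto B_0:=\lim_{t\to\infty}Y(t\one)
\]
is a bijection from the set of solutions onto $\un$.

Now fix any $\tau$. By \eqref{Y}, $Y(\tau+t\one)-Y(t\one)\to0$ as $t\to\infty$. Hence the curve
\[
Z(t)=\varphi^{-t\one}B(\tau+t\one)=\varphi^\tau Y(\tau+t\one)
\]
starts at $B(\tau)$ and tends to $\varphi^\tau B_0$. By \eqref{pert}, its velocity is
\[
Z'(t)=D\varphi^{-t\one}\sum_kR_k\big(\tau+t\one,B(\tau+t\one)\big)=\cO\big((1+t)e^{-t}\epsilon(\tau)\big).
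\]
Integration over $t\ge0$ gives $B(\tau)=\varphi^\tau B_0+\cO(\epsilon(\tau))$.

Suppose $B_0'$ also satisfies this estimate, so that $\varphi^\tau B_0-\varphi^\tau B_0'=\cO(\epsilon(\tau))$. The flows preserve diagonals, so $B_0$ and $B_0'$ have the same diagonal. The norm of the difference is then independent of $\tau_1$. Taking $\tau=t\one$ and applying $\varphi^{-t\one}$ gives $B_0-B_0'=\cO((1+t)e^{-t})$, that is, $B_0=B_0'$. \qed

\subsection{Averaging on the positive real axis}\label{sec:av}

For $0<a\le b$ and any fundamental solution $F$ of \eqref{sys}, put
\[
U_{u,B}(b,a)=e^{-\I ub}F(b)F(a)^{-1}e^{\I ua}.
\]
This is the unitary propagator from $a$ to $b$ of the equation $G'=X_{u,B}G$, where
\[
X_{u,B}(z)_{ij}=-B_{ij}\,e^{\I(u_j-u_i)z}/z.
\]
For $c>0$ we have $U_{cu,B}(b,a)=U_{u,B}(cb,ca)$. Duhamel's formula gives
\begin{equation}\label{duh}
\|U_{u,B}(b,a)-U_{\tilde u,\tilde B}(b,a)\|\le\int_a^b\|X_{u,B}-X_{\tilde u,\tilde B}\|\,dz.
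\end{equation}
The next lemma allows us to drop fast entries and to change the other frequencies slightly.

\begin{lem}\label{lem:av}
Let $\tilde B\in\un$ be obtained from $B$ by setting to zero some entries with $|u_i-u_j|\ge\omega$. Suppose that $|(u_i-u_j)-(\tilde u_i-\tilde u_j)|\le\eta$ whenever $\tilde B_{ij}\ne0$. Then
\[
U_{u,B}(b,a)=U_{\tilde u,\tilde B}(b,a)+\cO\Big(\frac1{\omega a}+\eta b\Big).
\]
\end{lem}

\begin{proof}
By \eqref{duh}, $U_{u,\tilde B}(b,a)-U_{\tilde u,\tilde B}(b,a)=\cO(\eta b)$. So we may assume $\tilde u=u$. Write $X,\tilde X$ for the two coefficients and $U,\tilde U$ for their propagators from $a$ to $z$. Each nonzero entry of $X-\tilde X$ has frequency at least $\omega$ in absolute value. Integration by parts therefore gives
\[
Q(z):=-\int_z^\infty(X-\tilde X)\,d\zeta=\cO\Big(\frac1{\omega z}\Big).
\]
Since $Q'=X-\tilde X$,
\[
\big(\tilde U^{-1}(1-Q)U\big)'=\tilde U^{-1}(\tilde XQ-QX)U=\cO\Big(\frac1{\omega z^2}\Big).
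\]
Integrate from $a$ to $b$.
\end{proof}

\begin{cor}\label{cor:C}
If all nonzero numbers $|u_i-u_j|$ lie in $[\omega,\eta]$, then
\[
C(u,B)=b^{\delta_uB}\,U_{u,B}(b,a)\,a^{-B}+\cO\Big(\frac1{\omega b}+\eta a\Big).
\]
\end{cor}

\begin{proof}
By the asymptotics of $F_+$ and $F_0$, the matrix $C(u,B)$ is the limit of $q^{\delta_uB}U_{u,B}(q,p)\,p^{-B}$ as $p\to0$ and $q\to\infty$. Lemma \ref{lem:av}, applied with $(\tilde u,\tilde B)=(u,\delta_uB)$ and with $(\tilde u,\tilde B)=(0,B)$, gives
\[
U_{u,B}(q,b)=(q/b)^{-\delta_uB}+\cO\Big(\frac1{\omega b}\Big),\qquad U_{u,B}(a,p)=(a/p)^{-B}+\cO(\eta a).
\]
Insert these into $U(q,p)=U(q,b)U(b,a)U(a,p)$.
\end{proof}

\subsection{Factorization of the monodromy}\label{sec:fact}

For $B\in\un$ put $C_k(B)=C(E_k,\delta_kB)$.

\begin{pro}\label{pro:fact}
For the solution with boundary value $\Phi_0=2\pi\I B_0$,
\[
S_-S_+=We^{\Phi_0}W^{-1},\qquad W=C_2(B_0)\,C_3(B_0)\cdots C_n(B_0).
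\]
\end{pro}

\begin{proof}
The left hand side does not depend on $u$. We evaluate it at $u_{k+1}-u_k=T^{2k}$, that is, at $\tau=(2\log T)\one$, and let $T\to\infty$. Put $B=\varphi^\tau B_0$ and $b_k=T^{1-2k}$ for $1\le k\le n$.

Apply Corollary \ref{cor:C} on $[b_n,b_1]$ to the connection matrix in \eqref{mono}. The last factor in that corollary commutes with $e^{\Phi(u)}$ and drops out. By Theorem \ref{thm:bv} we have $\Phi(u)/2\pi\I=B+\cO(T^{-2})$, so by \eqref{duh} replacing $\Phi(u)/2\pi\I$ by $B$ costs $\cO(T^{-2}\log T)$. Hence
\begin{equation}\label{start}
S_-S_+=\Ad\big(T^{-\delta_1B}\,U_{u,B}(b_1,b_n)\big)e^{2\pi\I B}+\cO(T^{-1}).
\end{equation}

On $[b_{k+1},b_k]$ use Lemma \ref{lem:av} with $\tilde u=T^{2k}E_{k+1}$ and $\tilde B=\delta_{k+1}B$. We can take $\omega=T^{2k+2}$ and $\eta=u_k-u_1\le nT^{2k-2}$. Rescaling $z$ and then using Corollary \ref{cor:C} gives
\begin{align*}
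U_{u,B}(b_k,b_{k+1})&=U_{E_{k+1},\delta_{k+1}B}(T,T^{-1})+\cO(T^{-1})\\
&=T^{-\delta_kB}\,C_{k+1}(B)\,T^{-\delta_{k+1}B}+\cO(T^{-1}).
\end{align*}
Multiplying these unitary matrices, with $k$ increasing from left to right, we find
\begin{equation}\label{prod}
T^{-\delta_1B}\,U_{u,B}(b_1,b_n)=\Big(\prod_{k=1}^{n-1}T^{-2\delta_kB}\,C_{k+1}(B)\Big)T^{-B}+\cO(T^{-1}).
\end{equation}

Let $g_k=T^{2\delta_1B_0}\cdots T^{2\delta_kB_0}$. It lies in $K_k$, so it commutes with $E_{k+1}$. By \eqref{GT} and \eqref{equiv},
\[
T^{-2\delta_kB}=g_{k-1}g_k^{-1},\qquad C_{k+1}(B)=g_k\,C_{k+1}(B_0)\,g_k^{-1}.
\]
The product in parentheses in \eqref{prod} therefore telescopes to $Wg_{n-1}^{-1}$. Since $B=\Ad(g_{n-1})B_0$, equation \eqref{start} becomes $S_-S_+=We^{\Phi_0}W^{-1}+\cO(T^{-1})$.
\end{proof}

\subsection{Evaluation of the factors by a Mellin transform}\label{sec:model}

From now on $A=\Phi_0$. Let $C_k\in U(k)$ be the connection matrix of the $k\times k$ system
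\begin{equation}\label{model}
F'=\Big(\I E_k-\frac1{2\pi\I}\frac{A^{(k)}}z\Big)F.
\end{equation}
Then $C_1=1$ and $C_k(B_0)=C_k\oplus1_{n-k}$. Let $\e_k$ be the last basis vector of $\mathbb C^k$, and let $\iota\colon\mathbb C^k\to\mathbb C^{k+1}$ be the standard inclusion. Put
\[
\alpha_k=(A_{k+1,1},\dots,A_{k+1,k}),\qquad m_k(x)=e^{\frac{x-A_{kk}}4}\,\frac{\gamma_k(x)}{\gamma_{k-1}(x)}.
\]
Functions of Hermitian or skew-Hermitian matrices are defined by the spectral theorem.

\begin{pro}\label{pro:model}
For $1\le k\le n-1$, let $\rho_k$ be the row vector $\alpha_k\,m_{k+1}(A^{(k)})^{-1}$. Then
\begin{align}
C_{k+1}^{-1}\e_{k+1}&=m_{k+1}(A^{(k+1)})\,\e_{k+1},\label{col}\\
C_{k+1}e^{A^{(k+1)}}C_{k+1}^{-1}\,\iota&=(\iota+\e_{k+1}\rho_k)\,e^{A^{(k)}}.\label{row}
\end{align}
\end{pro}

\begin{proof}
In this proof $F_0$, $F_\pm$ and $S_\pm$ refer to the system \eqref{model} of size $k+1$. Write $\e=\e_{k+1}$ and
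\[
B=\frac{A^{(k+1)}}{2\pi\I}=\begin{pmatrix}D&*\\c&\beta\end{pmatrix},\qquad D=\frac{A^{(k)}}{2\pi\I},\qquad c=\frac{\alpha_k}{2\pi\I}.
\]
Let $f=F_+\e$, and let $\phi=\e^\dagger f$ be its last component. Then
\begin{equation}\label{f}
f'=\I\phi\,\e-Bf/z.
\end{equation}
On the ray $\arg z=\pi/2$, the solution $f$ is bounded near $0$ and decays exponentially at infinity. So for ${\rm Re}\,s>-1$ we may define
\[
\hat f(s)=-\I\int_0^{\I\infty}z^sf(z)\,dz,\qquad\mu(s)=\e^\dagger\hat f(s).
\]

\emph{Step 1: $\mu(s)=m_{k+1}(2\pi\I s)$.}
For ${\rm Re}\,s>0$, multiply \eqref{f} by $z^s$ and integrate by parts. This gives $(s-B)\hat f(s-1)=-\I\mu(s)\e$. By Cramer's rule,
\[
\mu(s)=\I\,\frac{\det(s-B)}{\det(s-D)}\,\mu(s-1).
\]
The function
\[
m_{k+1}(2\pi\I s)=e^{\pi\I(s-\beta)/2}\,\frac{\det\Gamma(1+s-B)}{\det\Gamma(1+s-D)}
\]
satisfies the same recurrence, and has no zeros or poles in ${\rm Re}\,s>-1$. So the quotient of the two functions has period $1$. Next, $\phi(\I t)=e^{-t}(\I t)^{-\beta}(1+\cO(1/t))$ for all $t>0$, and $\beta$ is imaginary. Euler's integral gives
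\[
\mu(s)=e^{\pi\I(s-\beta)/2}\big(\Gamma(1+s-\beta)+\cO(\Gamma({\rm Re}\,s))\big),\qquad{\rm Re}\,s>0.
\]
Recall that $\Gamma(N+x)\sim\Gamma(N)N^x$ as $N\to+\infty$, and note that ${\rm tr}\,B-{\rm tr}\,D=\beta$. It follows that the quotient at $s+N$ tends to $1$. Being periodic, it equals $1$.

\emph{Step 2: evaluation at $B$.}
By \eqref{f}, $(z^Bf)'=\I\phi\,z^B\e$. Along $\arg z=\pi/2$, the vector $z^Bf=z^BF_0C_{k+1}^{-1}\e$ tends to $C_{k+1}^{-1}\e$ at $0$ and to $0$ at infinity. Integration gives $C_{k+1}^{-1}\e=\mu(B)\e$, which is \eqref{col}.

\emph{Step 3: evaluation at $D$.}
By block triangularity, there is a row vector $\rho$ with
\[
S_+\iota=\iota\,e^{A^{(k)}/2},\qquad S_-\iota=(\iota+\e\rho)\,e^{A^{(k)}/2}.
\]
In view of \eqref{mono}, it remains to show that $\rho=\rho_k$. By \eqref{stokes} we have $F_+\iota=F_-\iota$. Hence
\[
G(z):=F_+(z)\,\iota\,z^D=\iota+\cO(1/z)
\]
at infinity in closed subsectors of $-2\pi<\arg z<\pi$, and $G$ is bounded near $0$ in this sector. Its last row $y=\e^\dagger G$ is $\cO(1/z)$, so $y'=\cO(z^{-2})$ by Cauchy's estimate. The differential equation gives $y'=\I y-\e^\dagger BG/z+yD/z$. Together these yield the first of the two relations
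\[
y(z)=-\I c/z+\cO(z^{-2}),\qquad y(ze^{-2\pi\I})-y(z)=\phi(z)\,\rho\,z^D.
\]
The second holds because \eqref{stokes} gives $G(ze^{-2\pi\I})=F_+(z)(\iota+\e\rho)z^D$.

Integrate $y$ around the boundary of the sector $-3\pi/2\le\arg z\le\pi/2$, $|z|\le r$, and let $r\to\infty$. The two radii contribute $\I\rho\,\mu(D)$, and the arc contributes $2\pi c$. The sum is zero, so $\rho\,\mu(D)=2\pi\I c=\alpha_k$. By Step 1 this says that $\rho=\rho_k$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:main}

Put $W_1=1$, $W_{k+1}=(W_k\oplus1)C_{k+1}$ and $M_k=W_ke^{A^{(k)}}W_k^{-1}$. Proposition \ref{pro:fact} says that $M_n=S_-S_+$, and \eqref{row} says that
\[
M_{k+1}\iota=(\iota+\e_{k+1}\rho_kW_k^{-1})M_k.
\]
In particular $M_k$ is the upper left block of $M_{k+1}$, so $M_k=S_-^{(k)}S_+^{(k)}$ for all $k$. Since $S_+^{(k+1)}\iota=\iota S_+^{(k)}$, we may cancel $S_+^{(k)}$ on the right. With $V_k=W_k^{-1}S_-^{(k)}$, the result is
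\begin{equation}\label{rec}
S_-^{(k+1)}\iota=(\iota W_k+\e_{k+1}\rho_k)V_k.
\end{equation}
Thus the first $k$ entries in row $k+1$ of $S_-$ form the vector $\rho_kV_k$. By triangularity and \eqref{col},
\begin{equation}\label{V}
V_k\e_k=e^{A_{kk}/2}\,C_k^{-1}\e_k=e^{A_{kk}/2}\,m_k(A^{(k)})\,\e_k.
\end{equation}
This also holds for $k=1$, because $m_1(A_{11})=1$. Now $m_k/m_{k+1}=e^{(A_{k+1,k+1}-A_{kk})/4}w_k$, and so
\begin{equation}\label{sub}
(S_-)_{k+1,k}=\rho_kV_k\e_k=e^{\frac{A_{kk}+A_{k+1,k+1}}4}\,\alpha_k\,w_k(A^{(k)})\,\e_k.
\end{equation}
This formula holds for every $A\in\Herm(n)$ and is continuous in $A$.

Suppose that the eigenvalues $\lambda_i=\lambda_i^{(k)}$ are distinct. The adjugate of $\lambda_i-A^{(k)}$ is then $\prod_{l\ne i}(\lambda_i-\lambda_l)P^{(k)}_{\lambda_i}$. Expanding the minor along its last row gives
\[
\alpha_kP^{(k)}_{\lambda_i}\e_k\cdot\prod_{l\ne i}\frac{\lambda_i-\lambda_l}{2\pi\I}=-2\pi\I\,\Delta^{1,\dots,k-1,k+1}_{1,\dots,k-1,k}\Big(\frac{\lambda_i-A}{2\pi\I}\Big).
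\]
Substitute this and $w_k(A^{(k)})=\sum_iw_k(\lambda_i)P^{(k)}_{\lambda_i}$ into \eqref{sub}, and use $\Gamma(1+x)/x=\Gamma(x)$ in one of the two factors $\gamma_k(\lambda_i)$. We obtain the stated formula for $(S_-)_{k+1,k}$. Its complex conjugate is the formula for $(S_+)_{k,k+1}$. The assertion about the remaining entries is proved next.

\subsection{The remaining entries and the proof of Theorem \ref{thm:all}}\label{sec:other}

Put $N_k=C_{k+1}^{-1}(\iota+\e_{k+1}\rho_k)$. By \eqref{rec} we have $V_{k+1}\iota=N_kV_k$, and therefore
\begin{equation}\label{chain}
(S_-)_{k+1,j}=\rho_k\,N_{k-1}\cdots N_j\,V_j\e_j,\qquad j\le k.
\end{equation}
Equation \eqref{row} reads $C_{k+1}^{-1}\iota=e^{-A^{(k+1)}}N_ke^{A^{(k)}}$. Combined with \eqref{col}, it gives
\[
N_k-e^{-A^{(k+1)}}N_k\,e^{A^{(k)}}=m_{k+1}(A^{(k+1)})\,\e_{k+1}\alpha_k\,m_{k+1}(A^{(k)})^{-1}.
\]
Assume first that $A^{(l)}$ and $A^{(l+1)}$ have no common eigenvalue, for each $l$. Such $A$ are dense. Multiplying the last identity on both sides by spectral projections, and using $\e_{k+1}\alpha_k=A^{(k+1)}\iota-\iota A^{(k)}$, we get
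\begin{equation}\label{N}
P^{(k+1)}_xN_kP^{(k)}_y
=\frac{m_{k+1}(x)}{m_{k+1}(y)}\,\frac{P^{(k+1)}_x\e_{k+1}\alpha_kP^{(k)}_y}{1-e^{y-x}}
=\frac{m_{k+1}(x)}{m_{k+1}(y)}\,\theta(x-y)\,P^{(k+1)}_x\iota P^{(k)}_y.
\end{equation}
Insert the second expression and \eqref{V} into \eqref{chain}. The scalar factors other than $\theta$ combine to
\[
e^{A_{jj}/2}\prod_{l=j}^k\frac{m_l(x_l)}{m_{l+1}(x_l)}=e^{\frac{A_{jj}+A_{k+1,k+1}}4}\prod_{l=j}^kw_l(x_l),
\]
and \eqref{all} follows for these $A$.

Both sides of \eqref{all} are continuous in $A$. For the left side, Corollary \ref{cor:C} exhibits each $C_k$ as a locally uniform limit of continuous functions, and $S_-$ is the Cholesky factor of $M_n$. For the right side, consider a sum $\sum\kappa(x_j,\dots,x_k)P^{(k)}_{x_k}\cdots P^{(j)}_{x_j}$. It is a polynomial in the entries of $A$ when $\kappa$ is a polynomial, and its norm is at most a constant times the maximum of $|\kappa|$ on the spectra. By polynomial approximation, it is jointly continuous in $A$ and in the continuous function $\kappa$, with respect to locally uniform convergence. This proves Theorem \ref{thm:all} for all $A$.

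Finally we give the rule announced in Theorem \ref{thm:main}. Write $s_l(A)=(S_-)_{l+1,l}$. By \eqref{sub},
\[
s_l(A)=\sum_x\sigma_l(x),\qquad\sigma_l(x)=e^{\frac{A_{ll}+A_{l+1,l+1}}4}\,w_l(x)\,\alpha_lP^{(l)}_x\e_l.
\]
Conjugating $A$ by the reflection $J=1-2P^{(l)}_x$ preserves $A^{(l)}$, the diagonal of $A$ and the spectrum of $A^{(l+1)}$, and replaces $\alpha_l$ by $\alpha_lJ$. So the function $s_l$ determines its summands:
\[
\sigma_l(x)=\tfrac12\big(s_l(A)-s_l(JAJ)\big).
\]
Inserting the first expression of \eqref{N} into \eqref{chain} gives
\[
(S_-)_{k+1,j}=\sum_{x_j,\dots,x_k}\sigma_j(x_j)\prod_{l=j+1}^k\frac{e^{-A_{ll}/2}\,\sigma_l(x_l)}{1-e^{x_{l-1}-x_l}}
\]
on the dense set above. By continuity, the functions $s_1,\dots,s_{n-1}$ determine all off-diagonal entries of $S_-$ and of $S_+=S_-^\dagger$ on $\Herm(n)$. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
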